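\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Cliques in derangement graphs: a short proof]{A short proof of the clique theorem for innately transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fusari, Previtali and Spiga proved that the degree of an innately transitive permutation group is bounded in terms of the clique number of its derangement graph. We give a short proof of this theorem. The proof uses the list of the finite simple groups, but it needs no classification of maximal subgroups beyond Dickson's theorem on $\PSL_2(q)$, no Diophantine results and no computer calculations. The main tool is Sylow's theorem.
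\end{abstract}

\keywords{derangement graph, cliques, innately transitive groups, groups of Lie type}
\subjclass[2010]{Primary 20B05; Secondary 05C69, 20D06}

\maketitle

\section{Introduction}\label{sec:intro}

The Erd\H{o}s-Ko-Rado theorem~\cite{EKR} bounds the size of a family of pairwise intersecting sets. Its analogues for permutation groups are usually phrased in terms of a graph. Let $G$ be a finite group acting on a finite set $\Omega$. An element of $G$ is a \textit{\textbf{derangement}} if it fixes no point of $\Omega$. The \textit{\textbf{derangement graph}} $\Gamma_G$ has vertex set $G$, and $x$ is adjacent to $y$ when $xy^{-1}$ is a derangement.\footnote{We allow unfaithful actions. Adjacent elements induce distinct permutations, so the kernel has no effect on the clique number.} The independent sets of $\Gamma_G$ are the intersecting families of $G$, and the clique-coclique bound shows that a large clique forces all of them to be small.

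Suppose that $G$ is transitive of degree $n$. By a theorem of Jordan, $\Gamma_G$ has an edge when $n\ge 2$. Meagher, Razafimahatratra and Spiga~\cite{KRS} found a triangle when $n\ge 3$, and asked whether $n$ is always bounded in terms of the clique number of $\Gamma_G$. Cazzola, Gogniat and Spiga~\cite{CGS} found a clique of size $4$ when $n>30$. For cliques of arbitrary size, Fusari, Previtali and Spiga answered the question for the \textit{\textbf{innately transitive}} groups, that is, the permutation groups with a transitive minimal normal subgroup. This class contains all primitive and quasiprimitive groups.

\begin{theorem}[{\cite[Theorem~1.1]{FPS}}]\label{thrm:main}
There is a function $f:\mathbb{N}\to\mathbb{N}$ with the following property. Every innately transitive group whose derangement graph has no clique of size $k$ has degree at most $f(k)$.
\end{theorem}

The purpose of this paper is to give a simpler proof. As in~\cite{FPS}, the substance lies in the case of simple groups.

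\begin{theorem}\label{thrm:simple}
There is a function $f_0:\mathbb{N}\to\mathbb{N}$ with the following property. If a non-abelian finite simple group $T$ acts transitively on a set with at least two points and $\Gamma_T$ has no clique of size $k$, then $|T|\le f_0(k)$.
\end{theorem}

The proof in~\cite{FPS} looks for cliques that are semiregular subgroups. It goes through the O'Nan-Scott theorem, and then through the tables of Liebeck, Praeger and Saxl~\cite{LPS} of subgroups of simple groups whose order is divisible by prescribed primes. To make these primes large it uses a theorem of Siegel~\cite{Siegel}, and for alternating groups it uses a weak form of the $abc$ conjecture~\cite{ST}. Several cases are settled by computer.

All of this can be avoided by also using cliques that are not subgroups. If there is no clique of size $k$, then a proportion at least $1/k$ of every subgroup fixes a point, and so does every element whose order has no prime divisor less than $k$. These two remarks are all that we retain of the hypothesis of Theorem~\ref{thrm:simple}. For groups of Lie type in characteristic $p$ they are used as follows.
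\begin{itemize}
\item In bounded rank, the first remark applied to Sylow subgroups bounds the $p'$-part of the degree. A Sylow $p$-subgroup then has boundedly many orbits, and the same remark shows that it fixes a point. One argument covers all types, twisted or not.
\item In large rank, the second remark and Sylow's theorem put a subgroup $\SL_2$, over a large field, inside a point stabilizer. Conjugates of its unipotent elements then generate two opposite unipotent radicals.
\end{itemize}
Besides the Classification of the Finite Simple Groups and the textbook structure of the groups of Lie type, we quote only the four classical results in Theorem~\ref{thrm:classical}. We use no result of~\cite{FPS}. That paper also proves a sharp bound for $k=4$ and a refinement on semiregular subgroups~\cite[Theorems~1.2 and~1.3]{FPS}; we do not reprove these.

Several ingredients have precedents. Products of cliques appear in~\cite{FPS} and~\cite{AS}, and Jordan's theorem on cycles of prime length is applied to alternating groups in~\cite{FPS}. The division into bounded and large rank is the one used by Fulman and Guralnick~\cite{FG}. The second half of our argument in bounded rank is in the spirit of Seitz's work~\cite{Seitz} on permutation representations of small rank. Recognizing a classical group from elements whose orders are primitive prime divisors is a well-established idea, see~\cite{GPPS}, although we do not need the classification given there.

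\subsection{Normal coverings and Kronecker classes}
Neumann and Praeger conjectured that, if two subgroups of a finite group meet the same conjugacy classes, then the index of one is bounded in terms of the index of the other~\cite{Praeger}. In arithmetic terms, this bounds the degrees of the number fields in a Kronecker class. It is observed in~\cite{FPS} that a positive answer to the question in~\cite{KRS} implies this conjecture, and Anzanello and Spiga~\cite{AS} have shown that the two problems are equivalent. Their proof uses Theorem~\ref{thrm:main} for quasiprimitive groups. It also uses a variant of Theorem~\ref{thrm:simple} involving automorphisms, which they obtain from the tables in~\cite{LPS}.

\section{Proof of Theorem~\ref{thrm:main} from Theorem~\ref{thrm:simple}}\label{sec:reduction}

Throughout the paper we assume, as we may, that $k\ge 2$.

\begin{proof}[Proof of Theorem~$\ref{thrm:main}$]
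Let $G$ be innately transitive on $\Omega$, with no clique of size $k$. Let $N$ be a transitive minimal normal subgroup and let $\omega\in\Omega$. A regular subgroup is a clique, so $|\Omega|<k$ if $G$ has one. This deals with the case that $N$ is abelian.

Otherwise $N=T_1\times\cdots\times T_\kappa$, where the $T_i$ are isomorphic non-abelian simple groups. Let $H_i$ be the projection of $N_\omega$ to $T_i$. Since $G=NG_\omega$, the group $G_\omega$ permutes the $T_i$ transitively, and it normalizes $N_\omega$. Hence either $H_i=T_i$ for all $i$, or $H_i<T_i$ for all $i$.

Suppose that $H_i=T_i$ for all $i$. Let $M$ be minimal among the transitive products of some of the $T_i$. As $M_\omega\unlhd N_\omega$, the projection of $M_\omega$ to a factor $T_i$ of $M$ is $1$ or $T_i$. If it were $T_i$, then the product $M_0$ of the other factors of $M$ would satisfy $M=M_\omega M_0$ and would be transitive. Thus $M_\omega=1$, so $M$ is regular\footnote{This is also a familiar consequence of Scott's lemma on subdirect products.} and $|\Omega|<k$.

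Suppose that $H_i<T_i$ for all $i$. Let $C_i$ be a largest clique for the action of $T_i$ on the cosets of $H_i$. This action has a derangement, so $|C_i|\ge 2$. If an element of $N$ fixes a point of $\Omega$, then its $i$th coordinate is $T_i$-conjugate into $H_i$ for every $i$. Therefore $C_1\times\cdots\times C_\kappa$ is a clique of $\Gamma_G$. It follows that $2^\kappa<k$ and $|C_1|<k$. Theorem~\ref{thrm:simple} gives $|T_1|\le f_0(k)$, and so $|\Omega|\le |N|\le f_0(k)^\kappa$.

Thus we may take $f(k)=\max(k,f_0(k)^{\lfloor\log_2k\rfloor})$.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

For a positive integer $x$ and a prime $r$, we write $x_r$ for the largest power of $r$ dividing $x$, and we set $x_{r'}=x/x_r$.

\begin{lemma}\label{lemma:basic}
Let $G$ act on $\Omega$ and suppose that $\Gamma_G$ has no clique of size $k$.
\begin{enumerate}
\item\label{density} Every subgroup $X$ of $G$ has at least $|X|/k$ elements that fix a point.
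\item\label{power} For every $g\in G$, some power $g^i$ with $1\le i<k$ fixes a point. In particular, $g$ fixes a point if its order has no prime divisor less than $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the set of elements of $X$ that fix a point, and let $C$ be maximal among the cliques contained in $X$. Maximality gives $X=YC$, and $|C|<k$. This proves~\eqref{density}. If $g,\ldots,g^{k-1}$ were all derangements, then $\{1,g,\ldots,g^{k-1}\}$ would be a clique of size $k$. This proves~\eqref{power}.
\end{proof}

\begin{theorem}\label{thrm:classical}
The following hold.
\begin{enumerate}
\item\label{pnt} {\rm(Prime number theorem)} Given $0<\alpha<\beta$, there is a prime between $\alpha x$ and $\beta x$ for all sufficiently large $x$.
\item\label{zsig} {\rm(Zsigmondy~\cite{Zs})} If $p$ is a prime and $j>6$, then there is a prime modulo which $p$ has multiplicative order $j$.
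\item\label{jordan} {\rm(Jordan, see~\cite[Theorem~3.3E]{DM})} A primitive group of degree $m$ containing a cycle of prime length at most $m-3$ contains $\Alt(m)$.
\item\label{dickson} {\rm(Dickson, see~\cite[II.8.27]{Huppert})} The order of a proper subgroup of $\PSL_2(q)$ divides one of $q(q-1)$, $2(q+1)$, $120$ and $q_0(q_0^2-1)$, where $q_0$ is the order of a proper subfield of $\FF_q$.
\end{enumerate}
\end{theorem}

We fix a prime as in~\eqref{zsig} and denote it by $z(p^j)$. It is a \textit{\textbf{primitive prime divisor}} of $p^j-1$. Note that $z(p^j)>j$, and that different powers of $p$ give different primes.

\section{Alternating groups}\label{sec:alt}

\begin{proposition}\label{prop:alt}
Let $\Alt(m)$ act transitively on $\Omega$ with no clique of size $k$. If $m$ is sufficiently large in terms of $k$, then $|\Omega|=1$.
\end{proposition}
\begin{proof}
Let $H$ be a point stabilizer, regarded as a permutation group on $\{1,\ldots,m\}$. Let $g\in\Alt(m)$ be an $m$-cycle if $m$ is odd, and a product of two disjoint $(m/2)$-cycles if $m$ is even. By Lemma~\ref{lemma:basic}\eqref{power}, $H$ contains a conjugate of $g^i$ for some $1\le i<k$. So every orbit of $H$ has length at least $m/(2k)$.

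As $m$ is large, there is an odd prime $r\ge k$ with $m-m/(2k)<r\le m-3$. By the same lemma, $H$ contains an $r$-cycle. Fewer than $m/(2k)$ points lie outside this cycle, so $H$ is transitive. Since $r>m/2$, it is primitive. Now Theorem~\ref{thrm:classical}\eqref{jordan} gives $H=\Alt(m)$.
\end{proof}

\section{Simple groups of Lie type}\label{sec:lie}

\subsection{Groups of bounded rank}\label{sec:bounded}

We recall some standard facts, see~\cite[Chapters~21--24]{MT}. With finitely many exceptions, a simple group of Lie type has the form $G/Z(G)$ with $G=\mathbf{G}^F$. Here $\mathbf{G}$ is a simply connected simple algebraic group over $\overline{\FF}_p$ and $F$ is a Steinberg endomorphism. Suppose that $\mathbf{G}$ has rank at most $\ell$. Then $\mathbf{G}\le\GL_d(\overline{\FF}_p)$, for some $d$ depending only on $\ell$.

Let $\mathbf{U}\mathbf{S}$ be an $F$-stable Borel subgroup, with unipotent radical $\mathbf{U}$ and $F$-stable maximal torus $\mathbf{S}$. Then $U=\mathbf{U}^F$ is a Sylow $p$-subgroup of $G$, normalized by $S=\mathbf{S}^F$. On the real span of the characters of $\mathbf{S}$, the map $F$ acts as $q\phi$. Here $q>1$ is real, $\phi$ has order $\delta\le 3$, the number $q^\delta$ is an integral power of $p$, and $\phi$ sends positive roots to positive multiples of positive roots.\footnote{The number $q$ is irrational for the Suzuki and Ree groups, which need no separate treatment.} Given $\ell$, there are finitely many possibilities for the root system and for $\phi$. Thus a bound on $q$ leaves finitely many groups.

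\begin{lemma}\label{lemma:regular}
Let $j$ be a positive integer. If $q$ is sufficiently large in terms of $\ell$ and $j$, then there is $s\in S$ with ${\bf C}_U(s^j)=1$.
\end{lemma}
\begin{proof}
Let the cocharacter $\lambda$ be the sum of the positive coroots, so that $\langle\alpha,\lambda\rangle>0$ for every positive root $\alpha$. Let $t$ generate the multiplicative group of $\FF_{q^\delta}$, and set
\[
s=\prod_{i=0}^{\delta-1}F^i(\lambda(t)).
\]
Since $F^\delta$ raises the elements of $\mathbf{S}$ to the power $q^\delta$, it fixes $\lambda(t)$, and hence $s\in S$. For a positive root $\alpha$ we have $\alpha(s)=t^{n_\alpha}$, where
\[
0<n_\alpha=\sum_{i=0}^{\delta-1}q^i\langle\phi^i(\alpha),\lambda\rangle\le\gamma q^{\delta-1}
\]
and $\gamma$ depends only on $\ell$. When $j\gamma q^{\delta-1}<q^\delta-1$, we get $\alpha(s^j)\ne1$ for all positive roots $\alpha$. Then $s^j$ centralizes no non-identity element of $\mathbf{U}$.
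\end{proof}

\begin{proposition}\label{prop:bounded}
Let $G/Z(G)$ be simple, and let it act transitively on $\Omega$ with $|\Omega|>1$ and with no clique of size $k$. Then $|G|$ is bounded in terms of $k$ and $\ell$.
\end{proposition}
\begin{proof}
We first bound $|\Omega|_{p'}$. Let $r\ne p$ be a prime, let $R$ be a Sylow $r$-subgroup of $G$, and let $R_0$ be a Sylow $r$-subgroup of a point stabilizer in $G$. Representations of an $r$-group over $\overline{\FF}_p$ are monomial, so $R$ has a diagonalizable subgroup $A$ of index at most $d!$. By Lemma~\ref{lemma:basic}\eqref{density}, at least $|A|/k$ elements of $A$ fix a point. By Sylow's theorem, each of them is conjugate to an element of $R_0$. A matrix is similar to at most $d!$ diagonal matrices, and so $|A|/k\le d!\,|R_0|$. Therefore
\[
|\Omega|_r=|R|/|R_0|\le k(d!)^2.
\]
As this holds for every $r\ne p$, we obtain $|\Omega|_{p'}\le c$, where $c=(k(d!)^2)!$.

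Every orbit of the Sylow $p$-subgroup $U$ has length at least $|\Omega|_p$. Hence $U$ has at most $c$ orbits on $\Omega$. For each orbit $\Delta$, set
\[
M_\Delta=\langle U_\omega\mid\omega\in\Delta\rangle\unlhd U.
\]
By Lemma~\ref{lemma:basic}\eqref{density}, the union of these subgroups has at least $|U|/k$ elements. So there is an orbit $\Delta$ with $|U:M_\Delta|\le kc$.

Set $j=c!\,(kc)!$. We may suppose that $q$ is large enough for Lemma~\ref{lemma:regular} to provide $s\in S$ with ${\bf C}_U(s^j)=1$. Since $s$ permutes the orbits of $U$, the element $s^{c!}$ fixes $\Delta$ setwise and normalizes $M_\Delta$. Hence $s^j$ centralizes $U/M_\Delta$. Thus $u\mapsto[u,s^j]$ maps $U$ into $M_\Delta$. This map is injective because ${\bf C}_U(s^j)=1$, and so $M_\Delta=U$.

For $\omega\in\Delta$, the group $M_\Delta$ is the normal closure of $U_\omega$ in $U$. A proper subgroup of a $p$-group has a proper normal closure, so $U_\omega=U$. Therefore $p$ does not divide $|\Omega|$, whence $|\Omega|\le c$ and $|G/Z(G)|\le c!$. Finally, $|Z(G)|$ is bounded in terms of $\ell$.
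\end{proof}

\subsection{Classical groups of large rank}\label{sec:large}

Let $q$ now be an integral power of $p$, and let $G$ be one of
\[
\SL(V),\qquad \mathrm{SU}(V),\qquad \mathrm{Sp}(V)\ \text{with $q$ odd},\qquad \mathrm{O}(V)'.
\]
The space $V$ is defined over $\FF=\FF_{q^2}$ in the unitary case, and over $\FF=\FF_q$ otherwise. For $q$ even, we regard $\mathrm{Sp}_{2\nu}(q)$ as the orthogonal group $\mathrm{O}_{2\nu+1}(q)$. Let $I=I(V)$ be the full isometry group, which is $\GL(V)$ in the linear case. Let $\nu$ be $\dim V$ in the linear case, and the Witt index of $V$ otherwise. See~\cite{Taylor} for the basic properties of these groups.

\begin{proposition}\label{prop:large}
Let $G$ act transitively on $\Omega$ with no clique of size $k$. If $\nu$ is sufficiently large in terms of $k$, then $|\Omega|=1$.
\end{proposition}

We keep these hypotheses until the end of the subsection. As $\nu$ is large, we may assume that $\nu\ge 50$ and choose a prime $e>k$ with
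\[
0.41\,\nu<e<0.49\,\nu.
\]
The primes used below all have the form $z(p^j)$ with $p^j\ge q^e$. Such a prime exceeds $e$, and it divides neither $|\GL_2(\FF)|$ nor $|I:G|$. So the elements of $I$ of this order lie in $G$. By Lemma~\ref{lemma:basic}\eqref{power}, an element whose order is a product of such primes fixes a point of $\Omega$.

Write $V=X\oplus X^*\oplus V_0$, where $X$ and $X^*$ are totally singular subspaces of dimension $2e$ put in duality by the form, and $V_0=(X\oplus X^*)^\perp$. In the linear case, $X$ is any subspace of dimension $2e$, $X^*=0$, and $V_0$ is any complement. We embed $\GL(X)$ in $I$ by letting it act dually on $X^*$ and trivially on $V_0$. Let $\KK$ be the extension of $\FF$ of degree $e$. Regarding $X$ as a $2$-dimensional space over $\KK$ gives a subgroup
\[
L=\GL_2(\KK)\le\GL(X)\le I.
\]

Set $r=z(q^e)$. Then $q$ has odd order $e$ modulo $r$, so $r$ divides no number $q^i+1$. As $2e<\nu<3e$, exactly two factors in the usual formula for $|I|$ are divisible by $r$. They are $q^e-1$ and $q^{2e}-1$ in the linear case, and $q^{2e}-1$ and $q^{4e}-1$ otherwise. Hence
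\[
|I|_r=\big((q^e-1)_r\big)^2=|L|_r.
\]
Consequently a Sylow $r$-subgroup of $I$ is a direct product of two cyclic groups, and $r$ does not divide $|I(V_0)|$.

Let $a\in L$ be a scalar of order $r$. It generates $\KK$ over $\FF$. Since $-1$ is not a power of $q$ modulo $r$, the eigenvalues of $a$ on $X$, on $X^*$ and on $V_0$ form disjoint sets. Thus ${\bf C}_I(a)=L\times I(V_0)$, and so
\begin{equation}\label{eq:cent}
\text{every $r$-element of $I$ commuting with $a$ lies in $L$.}
\end{equation}
We call an element $x\in G$ of order $r$ \textit{\textbf{small}} if $\dim[V,x]=\frac12\dim[V,a]$. An element of order $r$ in $L$ is diagonalizable over $\KK$, and it is small precisely when one of its two eigenvalues is $1$.

\begin{lemma}\label{lemma:sl2}
There is a point stabilizer $H$ containing $\SL_2(\KK)$ and a small element $a_1\in L$. Moreover, every small element of $H$ is $H$-conjugate to a generator of $\langle a_1\rangle$.
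\end{lemma}
\begin{proof}
Let $b\in L$ have order $z(|\KK|^2)$. The element $ab$ fixes a point, and its stabilizer $H$ contains $a$ and $b$. Let $R$ be a Sylow $r$-subgroup of $H$ containing $a$. It is abelian, so $R\le L$ by~\eqref{eq:cent}. Small elements of $G$ exist and fix points, so $H$ contains one. By Sylow's theorem, $R$ contains a small element $a_1$.

The images of $a_1$ and $b$ in $\mathrm{PGL}_2(\KK)$ have odd orders $r$ and $z(|\KK|^2)$, so they lie in $\PSL_2(\KK)$. Among the numbers in Theorem~\ref{thrm:classical}\eqref{dickson} for this group, only $2(|\KK|+1)$ is divisible by $z(|\KK|^2)$, and it is not divisible by $r$. So these images generate $\PSL_2(\KK)$. Taking derived subgroups, we get $\SL_2(\KK)\le\langle a_1,b\rangle\le H$.

As $R$ has rank at most $2$, its elements of order $r$ lie in $\langle a,a_1\rangle$. In a $\KK$-basis of eigenvectors of $a_1$, this is the group of all diagonal matrices of order dividing $r$. Its small elements generate just two cyclic subgroups, and an element of $\SL_2(\KK)$ interchanges them. The last assertion now follows from Sylow's theorem.
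\end{proof}

Fix $H$ and $a_1$. Set
\[
X_1=[X,a_1],\qquad X_2={\bf C}_X(a_1),\qquad X_1^*=[X^*,a_1],\qquad V'={\bf C}_V(a_1).
\]
Then $\dim X_1=\dim X_2=e$ and $V=X_1\oplus X_1^*\oplus V'$. The space $V'$ has dimension $\nu-e$ in the linear case. Otherwise it is $(X_1\oplus X_1^*)^\perp$ and has Witt index $\nu-e$. We let $I(V')$ act trivially on $X_1\oplus X_1^*$, and we set $K=H\cap I(V')$.

\begin{lemma}\label{lemma:K}
There is $y\in K$ such that $W=[V',y]$ has the following properties.
\begin{enumerate}
\item\label{K1} $W$ has codimension at most $2$ in $V'$, and $\dim W$ is coprime to $e$.
\item\label{K2} $y$ acts irreducibly on $W$, even over $\FF_p$.
\item\label{K3} The images of $W$ under $K$ span $V'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with the following observation.
\begin{center}
$(\dag)$\quad If $x\in I(V')$ has order $z(p^j)$ with $p^j>q^e$, then $K$ contains a $G$-conjugate of $x$.
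\end{center}
Indeed, $a_1x$ fixes a point, and $a_1$ and $x$ are commuting elements of coprime orders. So $H$ contains $a_1^g$ and $x^g$ for some $g\in G$. By Lemma~\ref{lemma:sl2}, after multiplying $g$ by an element of $H$, we may assume that $g$ normalizes $\langle a_1\rangle$. Then $g$ preserves $[V,a_1]$ and $V'$, and hence $x^g\in K$.

In the linear and symplectic cases, let $W=V'$. In the unitary case, let $W\le V'$ be non-degenerate of largest odd dimension. In the orthogonal case, let $W\le V'$ be non-degenerate of minus type and of largest even dimension. The codimension of $W$ in $V'$ is at most $2$. In the linear case $e<\dim W<2e$. In the other cases $\dim W$ differs from $2(\nu-e)$ by at most $2$, so $2e<\dim W<3e$. This proves~\eqref{K1}.

The order of $I(W)$ is divisible by $|W|-1$ in the linear case and by $|W|^{1/2}+1$ otherwise. So $I(W)$ has an element $y$ of order $z(|W|)$, which is necessarily irreducible on $W$ over $\FF_p$. Extend $y$ by the identity on the orthogonal complement of $W$. By~$(\dag)$, after replacing $W$ by an isometric subspace of $V'$, we may assume that $y\in K$. This proves~\eqref{K2}.

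For~\eqref{K3} we may assume that $W\ne V'$. Then $V'$ is unitary of even dimension, orthogonal of plus type, or orthogonal of odd dimension. Take a hyperbolic subspace $W^+=Y\oplus Y^*$ of $V'$, with $Y$ and $Y^*$ totally singular of dimension $\nu-e$. Let $y^+\in\GL(Y)\le I(V')$ have order $z(|Y|)$, so that $[V',y^+]=W^+$. By~$(\dag)$ again, we may assume that $y^+\in K$.

Let $\widetilde W$ be the span of the images of $W$ under $K$. The order of $y^+$ does not divide $|\GL_2(\FF)|$, so $y^+$ acts trivially on $V'/\widetilde W$. Therefore $\widetilde W\ge W+W^+$. If $\dim V'$ is even, then $W^+=V'$. If it is odd, then $W$ and $W^+$ are hyperplanes of different types, so $W+W^+=V'$.
\end{proof}

Let $Q$ be the unipotent radical of the parabolic subgroup of $G$ stabilizing $X_1^*\oplus V'$. It consists of the elements of $G$ acting trivially on the factors of the chain $0\le X_1^*\le X_1^*\oplus V'\le V$. For $u\in Q$, let $\theta_u:X_1\to V'$ send $v$ to the $V'$-component of $v^u$. We need the standard fact that
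\begin{equation}\label{eq:Q}
u\mapsto\theta_u\ \text{ induces an isomorphism }\ Q/[Q,Q]\to\Hom_\FF(X_1,V').
\end{equation}
This is clear in the linear case. In the other cases, the map is a homomorphism, and it is onto by Witt's lemma. An element $u$ of the kernel is determined by the form $(v,w)\mapsto(v^u,w)$ on $X_1$. This form is alternating, symmetric or skew-hermitian, according as $V$ is orthogonal, symplectic or unitary. Up to sign, the commutator of $u_1,u_2\in Q$ gives the form
\[
(v,w)\mapsto(v\theta_{u_1},w\theta_{u_2})-(v\theta_{u_2},w\theta_{u_1}).
\]
Since $V'$ has Witt index at least $e$, the first term can be any bilinear (in the unitary case, sesquilinear) form on $X_1$. So commutators give every form of the relevant kind.\footnote{For symmetric forms this requires $q$ odd, which is why symplectic groups in characteristic $2$ are treated as orthogonal groups.}

\begin{proof}[Proof of Proposition~$\ref{prop:large}$]
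Let $M=\{\theta_u\mid u\in H\cap Q\}$. This is an additive subgroup of $\Hom_\FF(X_1,V')$, invariant under $a_1$ and under $K$.

Let $u\in\SL_2(\KK)$ be a transvection centralizing $X_2$. Then $u\in H\cap Q$, and $\theta_u$ maps $X_1$ onto $X_2$. Take $y$ and $W$ from Lemma~\ref{lemma:K}. Since $\dim{\bf C}_{V'}(y)\le2<\dim X_2$, the map $\theta_u(y-1)$ is a non-zero element of $M\cap\Hom_\FF(X_1,W)$.

By Lemma~\ref{lemma:K}\eqref{K2}, the ring generated by $y$ on $W$ is a field $\mathbb{E}$ of order $|W|$, and it contains the scalars $\FF$. Also, $a_1$ acts on $X_1$ as a generator of $\KK$ over $\FF$. By Lemma~\ref{lemma:K}\eqref{K1}, the degrees of $\KK$ and $\mathbb{E}$ over $\FF$ are coprime. So the ring generated by $a_1$ and $y$ on $\Hom_\FF(X_1,W)$ is the field $\KK\otimes_\FF\mathbb{E}$, over which $\Hom_\FF(X_1,W)$ has dimension $1$. Hence $M\ge\Hom_\FF(X_1,W)$. Lemma~\ref{lemma:K}\eqref{K3} now gives $M=\Hom_\FF(X_1,V')$.

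By~\eqref{eq:Q}, we have $Q=(H\cap Q)[Q,Q]$. Since $Q$ is a $p$-group, it follows that $Q\le H$.

The same argument applies to the unipotent radical $Q^-$ of the opposite parabolic subgroup, which stabilizes $X_1$. We start instead from a transvection of $\SL_2(\KK)$ centralizing $X_1$. When there is a form, we interchange the roles of $X$ and $X^*$; in the linear case, we replace $\Hom_\FF(X_1,V')$ by $\Hom_\FF(V',X_1)$. Thus $Q^-\le H$.

Finally, $\langle Q,Q^-\rangle$ is normalized by both parabolic subgroups, so it is normal in the quasisimple group $G$. Therefore $H\ge\langle Q,Q^-\rangle=G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thrm:simple}}
Fix $k$, and let $T$ be as in the statement. By the Classification of the Finite Simple Groups, apart from finitely many groups, $T$ is alternating or has the form $G/Z(G)$ considered in Section~\ref{sec:bounded}. In the first case, Proposition~\ref{prop:alt} bounds $|T|$ in terms of $k$. In the second case, the exceptional groups have rank at most $8$, and Proposition~\ref{prop:large} bounds the rank of the classical groups in terms of $k$. Proposition~\ref{prop:bounded} then bounds $|T|$ in terms of $k$.\qed

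\begin{thebibliography}{99}

\bibitem{AS} J.~Anzanello, P.~Spiga, An equivalence between a conjecture of Neumann-Praeger on Kronecker classes and a conjecture on cliques of derangement graphs, arXiv:2601.20500.

\bibitem{CGS} M.~Cazzola, L.~Gogniat, P.~Spiga, Kronecker classes and cliques in derangement graphs, arXiv:2502.01287.

\bibitem{DM} J.~D.~Dixon, B.~Mortimer, \textit{Permutation groups}, Graduate Texts in Mathematics \textbf{163}, Springer, New York, 1996.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko, R.~Rado, Intersection theorems for systems of finite sets, \textit{Quart. J. Math. Oxford Ser. (2)} \textbf{12} (1961), 313--320.

\bibitem{FG} J.~Fulman, R.~Guralnick, Derangements in simple and primitive groups, in \textit{Groups, combinatorics and geometry (Durham, 2001)}, World Scientific, 2003; arXiv:math/0208022.

\bibitem{FPS} M.~Fusari, A.~Previtali, P.~Spiga, Cliques in derangement graphs for innately transitive groups, \textit{J. Group Theory} (2024), doi:10.1515/jgth-2023-0284; arXiv:2311.05575.

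\bibitem{GPPS} R.~Guralnick, T.~Penttila, C.~E.~Praeger, J.~Saxl, Linear groups with orders having certain large prime divisors, \textit{Proc. London Math. Soc. (3)} \textbf{78} (1999), 167--214.

\bibitem{Huppert} B.~Huppert, \textit{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger, J.~Saxl, Transitive subgroups of primitive permutation groups, \textit{J. Algebra} \textbf{234} (2000), 291--361.

\bibitem{MT} G.~Malle, D.~Testerman, \textit{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, Cambridge, 2011.

\bibitem{KRS} K.~Meagher, A.~S.~Razafimahatratra, P.~Spiga, On triangles in derangement graphs, \textit{J. Combin. Theory Ser. A} \textbf{180} (2021), 105390.

\bibitem{Praeger} C.~E.~Praeger, Kronecker classes of fields and covering subgroups of finite groups, \textit{J. Austral. Math. Soc. Ser. A} \textbf{57} (1994), 17--34.

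\bibitem{Seitz} G.~M.~Seitz, Small rank permutation representations of finite Chevalley groups, \textit{J. Algebra} \textbf{28} (1974), 508--517.

\bibitem{Siegel} C.~L.~Siegel, Approximation algebraischer Zahlen, \textit{Math. Z.} \textbf{10} (1921), 173--213.

\bibitem{ST} C.~L.~Stewart, R.~Tijdeman, On the Oesterl\'e-Masser conjecture, \textit{Monatsh. Math.} \textbf{102} (1986), 251--257.

\bibitem{Taylor} D.~E.~Taylor, \textit{The geometry of the classical groups}, Heldermann, Berlin, 1992.

\bibitem{Zs} K.~Zsigmondy, Zur Theorie der Potenzreste, \textit{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
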